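# Heights and irrationality of $q$-Painlevé transcendents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth of the height along every algebraic orbit of the $q$-difference first Painlevé equation ($q\mathrm{P_I}$). We show that the $n$-th iterate has logarithmic height $\frac{c}{12}n^3+O(n^2)$, where $c$ is the height of $q$ minus an explicit contribution from the places at which the orbit is a quicksilver solution. For rational orbits with $q\neq\pm1$, the growth is exactly cubic. We deduce that, for rational times and integer $1/q$, two consecutive nonzero values of a quicksilver solution never lie in a number field of degree at most three. Finally, we prove an irrationality theorem for $q\mathrm{P_{VI}}$: for integer $1/q$, an irreducible, non-resonant linear problem with rational data is never mapped to one of the sixteen lines on the monodromy surface.

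## 1. Introduction

Discrete Painlevé equations are non-autonomous deformations of the addition law on an elliptic curve. They were classified by Sakai [Sak01], and their solutions are in general new transcendental functions, see [Nis10] for $q\mathrm{P_I}$. Since the equations are birational, they send algebraic numbers to algebraic numbers, and so have an arithmetic as well as an analytic theory.

The basic arithmetic invariant of an orbit is the growth of its height. In the autonomous case this growth is at most quadratic, and it is described precisely by the Néron–Tate height. Halburd [Hal05] observed numerically that polynomial growth persists for discrete Painlevé equations and proposed it as a test for integrability. In the converse direction, slow growth can force an equation to be of Painlevé type [AH15]. The actual rate of growth has remained open: to our knowledge, no asymptotic formula valid for all algebraic orbits is known for any non-autonomous Painlevé equation. This is an instance of the problem of refined growth rates raised in [BDI+19, §15].

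In this paper, we solve the problem for $q\mathrm{P_I}$. The height is a sum of local contributions from a tau function, which satisfies a non-autonomous Somos-4 recurrence [Hon08, HI14]. Upper bounds follow from the Laurent property. The difficulty lies in the lower bounds, because the tau function can be far smaller than expected. We show that this happens exactly for the quicksilver solutions. These were introduced by Joshi [Jos15] as analogues of tronquée solutions, see also [JL16, Hol26]. As heights are non-negative, irrationality results follow.

We note that irrationality theorems are available for many solutions of linear $q$-difference equations of hypergeometric type [Bor91, Béz98, KRVZ09]. We are not aware of earlier ones for the values of $q$-Painlevé transcendents. Our result for $q\mathrm{P_{VI}}$ uses interpolation determinants in the sense of Laurent [Lau94]. It adapts two ideas from the Hankel determinant method, namely the cubic decay exploited by Bézivin [Béz98] and the cyclotomic factors found in [KRVZ09].

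### 1.1. Main results

Take nonzero elements $q,t$ of a field and write $t_n=tq^n$. The $q\mathrm{P_I}$ equation is
$$
w_{n+1}w_n^2w_{n-1}=w_n-t_n\qquad(n\geq2).\tag{1.1}
$$
This is the form used in [Jos15], with $t_n=1/\xi$. Nonzero initial values $w_1,w_2$ determine $w_n\in\mathbb P^1$ for all $n\geq1$, even when the orbit passes through singularities, see Section 2.2. Given an absolute value with $|q|<1$, we call the solution *quicksilver* if $w_n/t_n\to1$.

For a place $v$ of a number field $K$, let $|\cdot|_v$ extend the standard absolute value on $\mathbb Q$ at the place below $v$, and put $\delta_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. The logarithmic height is $h([a:b])=\sum_v\delta_v\log\max(|a|_v,|b|_v)$.

**Theorem 1.1.** *Let $K$ be a number field and $q,t,w_1,w_2\in K^*$. Let $\mathcal Q$ be the set of places with $|q|_v<1$ at which the solution is quicksilver. Then*
$$
h(w_n)=\frac{c}{12}\,n^3+O(n^2),\qquad c=h(q)-4\sum_{v\in\mathcal Q}\delta_v\log|q|_v^{-1}.\tag{1.2}
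$$

In contrast with the Néron–Tate height, the leading coefficient depends on the orbit only through the finite set $\mathcal Q$.

**Corollary 1.2.** *In Theorem 1.1, suppose that $q\in\mathbb Q$ and $q\ne\pm1$.*

1. *If $4\nmid[K:\mathbb Q]$, then $c>0$. In particular, every rational orbit has exactly cubic height growth.*
2. *If $1/q\in\mathbb Z$ and $[K:\mathbb Q]\leq3$, then $h(w_n)=\frac{n^3}{12}\log|q|^{-1}+O(n^2)$.*

**Theorem 1.3.** *Let $q,t\in\mathbb C^*$ with $|q|<1$, and let $(w_n)$ be a complex quicksilver solution. If a number field $K\subset\mathbb C$ contains $q$, $t$ and two consecutive nonzero values $w_k,w_{k+1}$, then*
$$
[K:\mathbb Q]\geq\frac{4\log|q|^{-1}}{h(q)}.
$$
*In particular, $[K:\mathbb Q]\ge4$ if $1/q\in\mathbb Z$. If $q=a/b$ in lowest terms and $|a|^4<|b|^3$, for example $q=2/3$, then $K\neq\mathbb Q$.*

Our last result concerns the linear problem of $q\mathrm{P_{VI}}$ [JS96],
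$$
Y(qz)=A(z)Y(z),\qquad A(z)=A_0+A_1z+A_2z^2,\tag{1.3}
$$
with $2\times2$ coefficient matrices and $0<|q|<1$. We call it *non-resonant* if the following two conditions hold.

- Each of $A_0$ and $A_2$ has two nonzero eigenvalues, distinct modulo $q^{\mathbb Z}$.
- The zeros $z_1,\dots,z_4$ of $\det A$ are distinct modulo $q^{\mathbb Z}$.

We call it *irreducible* if there is no nonzero $u\in\mathbb C(z)^2$ with $A(z)u(z)\in\mathbb C(z)\,u(qz)$.

In the non-resonant case, eigenvalues $\lambda$ of $A_0$ and $\mu$ of $A_2$ determine convergent vector series $\psi$ and $\phi$, unique up to scaling, with
$$
\lambda\psi(qz)=A(z)\psi(z),\quad\psi(0)\neq0,\qquad\qquad \mu z^2\phi(qz)=A(z)\phi(z),\quad\phi(\infty)\ne0.
$$
The function $\psi$ is meromorphic on $\mathbb C$, with poles only on the half-spirals $z_kq^{\mathbb Z_{\le0}}$. The function $\phi$ is holomorphic on $\mathbb P^1\setminus\{0\}$.

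**Theorem 1.4.** *Let $1/q\in\mathbb Z$ with $|q|<1$, and let (1.3) be non-resonant and irreducible. Suppose that the entries and eigenvalues of $A_0,A_2$, the entries of $A_1$, and $z_1,\dots,z_4$ are rational. Then, for every choice of $\lambda$, $\mu$ and $k$, the function $\psi$ has a pole at $z_k$, and $\phi(qz_k)\neq0$.*

**Remark 1.5.** Let $\Psi_0,\Psi_\infty$ be the matrices whose columns are the two functions $\psi$ and the two functions $\phi$, and let $\mathcal C=\Psi_0^{-1}\Psi_\infty$ be the connection matrix. Since $\Psi_\infty(z_k)$ and $\Psi_0(qz_k)$ are invertible, Theorem 1.4 says that no row or column of $\mathcal C(z_k)$ vanishes. These sixteen conditions define the sixteen lines on the monodromy surface of $q\mathrm{P_{VI}}$, which correspond to solutions with truncated asymptotics [Rof23, RS23].

The matrix $A$ is a rational function of the parameters, the time and the dependent variables $(f,g)$. So, for rational non-resonant data and integer $1/q$, an irreducible solution on one of these lines takes no value $(f,g)\in(\mathbb Q^*)^2$ at a rational time.

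**Remark 1.6.** The $q$-Heun equation $a_0F(z)+a_1F(qz)+a_2F(q^2z)=0$, with quadratic polynomials $a_i$ [Tak18], corresponds to $A=\left(\begin{smallmatrix}0&a_2\\-a_0&-a_1\end{smallmatrix}\right)$. Its accessory parameter $E$ is the coefficient of $z$ in $a_1$. Call $E$ an eigenvalue if a Frobenius solution at $0$ is regular at a zero of $a_0$. If the remaining data are as in Theorem 1.4, every eigenvalue for which the equation is irreducible is irrational.

### 1.2. Overview of the paper

In Section 2, we introduce the tau function of $q\mathrm{P_I}$, bound it from above and derive the identities that we need. In Section 3, we find its growth for every solution and every absolute value. Section 4 contains the proofs of the main results, with Section 4.3 on $q\mathrm{P_{VI}}$ independent of the rest.

## 2. Setup: the $q\mathrm{P_I}$ tau function

### 2.1. Notation

We write $\log^+x=\max(\log x,0)$ and $(z;q)_\infty=\prod_{k\ge0}(1-q^kz)$. The letter $C$ denotes positive constants, which may change from line to line. These constants, and those implied by the $O$-symbol, may depend on the fixed data but not on $n$.

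### 2.2. Laurent property and upper bounds

The tau function is defined by
$$
\tau_{n+2}\tau_{n-2}=\tau_{n+1}\tau_{n-1}-t_n\tau_n^2\qquad(n\geq2),\tag{2.1}
$$
where $q,t,\tau_0,\dots,\tau_3$ are at first indeterminates. Then $w_n=\tau_{n+1}\tau_{n-1}/\tau_n^2$ solves (1.1).

We use the following consequence of Speyer's theorem [Spe07, Main Theorem]. Let $\eta:\mathbb Z^2\to\mathbb Z$ satisfy $\eta(i,j)\equiv i+j \pmod 2$, change by $\pm1$ between neighbouring points, and satisfy $\eta(i,j)+|i|+|j|\to\infty$. Consider the octahedron recurrence
$$
T_{k+1,i,j}T_{k-1,i,j}=T_{k,i+1,j}T_{k,i-1,j}+T_{k,i,j+1}T_{k,i,j-1}\tag{2.2}
$$
on the lattice of points $(k,i,j)$ with $k+i+j$ even, with initial values on the graph of $\eta$. Then each value above the graph is a Laurent polynomial in the initial values, with non-negative integer coefficients and all exponents between $-1$ and $3$.

**Lemma 2.1.** *For $n\ge1$, $\tau_n$ is a sum of at most $e^{Cn^2}$ monomials $(-t)^aq^b\tau_0^{m_0}\cdots\tau_3^{m_3}$, repetitions allowed, whose integer exponents satisfy*
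$$
|m_i|\le Cn^2,\qquad0\le a\le Cn^2,\qquad0\le b\le\tfrac1{24}n^3+Cn^2.
$$

*Proof.* The substitution $T_{k,i,j}=(-t_{2k-i})^{j^2/2}\,\tau_{2k-i}$ turns (2.2) into (2.1). Let $\eta(i,j)$ be the unique $k\equiv i+j\pmod 2$ with $0\le2k-i\le3$. This function satisfies the conditions above.

The value $\tau_n=T_{n,n,0}$ involves only initial points with $\eta(i,j)+|i-n|+|j|\le n$, and there are $O(n^2)$ of these. Hence $\tau_n$ is a sum of monomials with $|m_i|\le Cn^2$. The exponents $a,b$ are integers because $\tau_n$ is a rational function of $t$ and $q$.

For $-t=q=1$, the recurrence has the solution $\tau_n=\rho^{n^2}$, where $\rho>1$ and $\rho^8=\rho^2+1$. Together with the bound on the $m_i$, this bounds the number of monomials by $e^{Cn^2}$.

Now give real weights to the variables. Let $e_n$ be the largest weight of a monomial in $\tau_n$, and let $\theta_n$ be the weight of $t_n$. As no cancellation occurs,
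$$
e_{n+2}+e_{n-2}=\max(e_{n+1}+e_{n-1},\ \theta_n+2e_n).
$$
For $\theta_n=-1,\,-n,\,1,\,n$, this has the respective solutions $e_n=0,\,0,\,n^2/8,\,n^3/24$. In each case, give $\tau_0,\dots,\tau_3$ the weights $e_0,\dots,e_3$. They contribute $O(n^2)$ to the weight of each monomial, and nothing in the first two cases. The four bounds on $a$ and $b$ follow. ∎

We may therefore specialise $q,t,\tau_0,\dots,\tau_3$ to nonzero elements of any field. For any absolute value on that field,
$$
\log|\tau_n|\le\tfrac1{24}n^3\log^+|q|+O(n^2).\tag{2.3}
$$

**Lemma 2.2.** *After such a specialisation, no two consecutive $\tau_n$ vanish.*

*Proof.* If $\tau_n=\tau_{n+1}=0$ with $n\geq4$, then (2.1) at $n-1$ gives $\tau_{n-1}=0$. Repeating this contradicts $\tau_3\ne0$. ∎

Given nonzero $w_1,w_2$, we take $(\tau_0,\tau_1,\tau_2,\tau_3)=(w_1,1,1,w_2)$. By Lemma 2.2,
$$
w_n=[\tau_{n+1}\tau_{n-1}:\tau_n^2]\in\mathbb P^1\tag{2.4}
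$$
is defined for all $n\geq 1$.

### 2.3. A deformation of the conserved quantity

Fix $n\ge3$, write $x_j=\tau_{n+j}/\tau_n$, and define
$$
\gamma_n=1-x_3x_{-3}+t_n^2x_1x_{-1}.\tag{2.5}
$$
For $q=1$, the quantity $\gamma_n/t$ is the conserved quantity of Somos-4, and (2.5) is one of the higher Somos relations, see [vdPS06]. For general $q$, it evolves as follows.

**Lemma 2.3.** *We have*
$$
\gamma_n=t_n/w_n+t_{n-1}w_nw_{n+1}+t_{n+1}w_{n-1}w_n,\tag{2.6}
$$
*as well as*
$$
\begin{aligned}
\gamma_{n+1}&=\gamma_n+(q^3-1)\,t_{n-1}\,x_{-1}x_2/x_1,\\
\gamma_{n+2}&=q^3\gamma_n+(1-q^3)\,t_{n+1}\,x_1^2/x_2,\\
\gamma_{n+3}&=q^3\gamma_n+(1-q^3)\,t_{n+1}t_{n+2}\,x_1x_2/x_3,
\end{aligned}\tag{2.7}
$$
*and*
$$
\begin{aligned}
x_4&=x_1x_3-t_{n+2}x_2^2,\\
x_5&=(1-q^3\gamma_n)x_2x_3-(1-q^3)t_{n+1}x_1^2x_3+t_{n+1}x_1x_4,\\
x_6&=(1-q^3\gamma_n)x_3^2-(1-q^3)t_{n+1}t_{n+2}x_1x_2x_3+t_{n+3}^2x_2x_4.
\end{aligned}\tag{2.8}
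$$
*After specialisation, the formula for $\gamma_{n+j}$ holds whenever $\tau_n\tau_{n+j}\ne0$, and (2.8) holds whenever $\tau_n\neq0$.*

*Proof.* We compute with indeterminates. By (1.1),
$$
x_3x_{-3}=w_{n-2}w_{n-1}^2w_n^3w_{n+1}^2w_{n+2}=(w_{n-1}-t_{n-1})\,w_n\,(w_{n+1}-t_{n+1}).
$$
Expanding and using $w_{n-1}w_nw_{n+1}=1-t_n/w_n$ gives (2.6).

Put $p_n=w_nw_{n+1}=x_{-1}x_2/x_1$. Equation (1.1) gives
$$
p_{n-1}=1/w_{n+1}-t_n/p_n,\qquad p_{n+1}=1/w_n-t_{n+1}/p_n.
$$
Substituting these into (2.6) at $n$ and $n+1$, we find $\gamma_{n+1}-\gamma_n=(q^3-1)t_{n-1}p_n$. Using this at $n$ and $n+1$,
$$
\gamma_{n+2}-q^3\gamma_n=(1-q^3)(\gamma_{n+1}-t_np_{n+1}-t_{n+2}p_n)=(1-q^3)\,t_{n+1}/w_{n+1}.
$$
Adding $\gamma_{n+3}-\gamma_{n+2}$ and using $1/w_{n+1}-p_{n+2}=t_{n+2}/p_{n+1}$ completes the proof of (2.7).

The formula for $x_4$ is (2.1). Next,
$$
\frac{x_5}{x_2x_3}=p_{n+1}p_{n+2}p_{n+3}=p_{n+1}(w_{n+3}-t_{n+3})=1-\gamma_{n+2}+t_{n+1}p_{n+2},
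$$
while (2.5) at $n+3$ reads $x_6=(1-\gamma_{n+3})x_3^2+t_{n+3}^2x_2x_4$. Inserting (2.7) gives (2.8).

For the last statement, note that these are identities between Laurent polynomials with only the indicated tau functions inverted. ∎

## 3. Asymptotics of the tau function

In this section, $q,t,\tau_0,\dots,\tau_3$ are nonzero elements of a field that is complete for an absolute value, archimedean or not.

**Theorem 3.1.** *Put $\kappa=\frac16\log|q|$ if $|q|<1$ and the solution is quicksilver, and $\kappa=\frac1{24}\log^+|q|$ otherwise. Then*
$$
\log\max\bigl(|\tau_n|^2,\,|\tau_{n+1}\tau_{n-1}|\bigr)=2\kappa n^3+O(n^2).
$$

For a quicksilver solution, the second difference of $\log|\tau_n|$ is $\log|w_n|=n\log|q|+O(1)$ for large $n$. Summing twice gives the result.

In all other cases, the upper bound is (2.3), and it suffices to prove that
$$
\log\max(|\tau_n|,|\tau_{n+1}|)\ge\kappa n^3-Cn^2.\tag{3.1}
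$$
Indeed, by (3.1) at $n-1$ and $n$, either $\tau_n$ or both of its neighbours satisfy a lower bound of this form.

### 3.1. The case $|q|\ge1$

We use a maximum principle. Put $u_n=|\tau_n|\,|q|^{-n^3/24}$. By (2.1),
$$
|t|\,u_n^2\le u_{n+2}u_{n-2}+|q|^{-3n/4}u_{n+1}u_{n-1}\le2\max_{j=1,2}u_{n+j}u_{n-j}\qquad(n\ge2).
$$
Choose $R>1$ with $R^2|t|>2$. Put $U_n=u_nR^{n^2}\lambda^n$, with $\lambda>0$ so large that $U_2>\max(U_0,U_1)$. Whenever $n\geq2$ and $U_n>0$, we have
$$
U_n^2<\max_{j=1,2}U_{n+j}U_{n-j}.
$$
For $N\geq2$, the maximum of $U_0,\dots,U_{N+1}$ is therefore attained at $N$ or $N+1$. Hence $\max(U_N,U_{N+1})\ge U_2$, which gives (3.1).

### 3.2. The case $|q|<1$

We follow a subsequence of indices at which the tau function is locally largest, and show that $\gamma_n$ converges along it. For $n\ge3$ with $\tau_n\ne0$, put
$$
\rho_n^\pm=\max_{1\le j\le3}|\tau_{n\pm j}/\tau_n|^{1/j}.
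$$
These numbers are positive by Lemma 2.2. When $|t_n|\le1$, equation (2.5) gives
$$
|1-\gamma_n|\le(\rho_n^+\rho_n^-)^3+\rho_n^+\rho_n^-.\tag{3.2}
$$

**Lemma 3.2.** *There is a constant $\Lambda_0\geq1$ such that $\tau_n\ne0$ and $\rho_n^+\rho_n^-\le\Lambda_0$ for infinitely many $n$.*

*Proof.* By (2.3), there is an $L>0$ such that, for every $\lambda>0$, the sequence $|\tau_n|e^{-Ln^2}\lambda^n$ tends to zero. Let $n$ be an index where it is maximal. As infinitely many $\tau_n$ are nonzero, $n\to\infty$ when $\lambda\to\infty$. Maximality gives $|\tau_{n+j}/\tau_n|\le(e^{2Ln}/\lambda)^je^{Lj^2}$ for $|j|\le3$. Hence $\rho_n^+\rho_n^-\le e^{6L}$. ∎

Put $\Gamma=2+\Lambda_0+\Lambda_0^3$ and $\Lambda=(\Gamma+5)^3$.

**Lemma 3.3.** *Suppose that $\tau_n\neq0$, $|t_n|\le1$, $\rho_n^+\rho_n^-\le\Lambda$ and $|\gamma_n|\le\Gamma$. Choose $j\in\{1,2,3\}$ with $|\tau_{n+j}/\tau_n|=(\rho_n^+)^j$, and put $n'=n+j$. Then*
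$$
\rho_{n'}^-\le\Lambda^{2/3}/\rho_n^+,\qquad\rho_{n'}^+\rho_{n'}^-\le\Lambda,\qquad|\gamma_{n'}-\epsilon\gamma_n|\le2\Lambda|t_{n-1}|,
$$
*where $\epsilon=1$ if $j=1$, and $\epsilon=q^3$ otherwise.*

*Proof.* Write $\rho=\rho_n^+$. By (2.8), $|x_i|\le(\Gamma+5)\rho^i$ for $1\le i\le6$. Since $|x_j|=\rho^j$, we get $\rho_{n'}^+\le\Lambda^{1/3}\rho$.

For $1\le i\le j$, we have $|x_{j-i}/x_j|\le\rho^{-i}$. For $j<i\le3$, we have
$$
|x_{j-i}/x_j|\le(\rho_n^-)^{i-j}\rho^{-j}\le\Lambda^{i-j}\rho^{-i},
$$
and $(i-j)/i\le2/3$. This proves the first two bounds.

The third follows from (2.7). Indeed, $|x_{-1}x_2/x_1|\le\Lambda$ if $j=1$, while $|x_1^2/x_2|\le1$ if $j=2$, and $|x_1x_2/x_3|\le1$ if $j=3$. ∎

Choose an index $n_0$ as in Lemma 3.2, so large that $2\Lambda\sum_{k\ge n_0-1}|t_k|\le1$. By (3.2), $|\gamma_{n_0}|\le\Gamma-1$. The errors in Lemma 3.3 add up to at most $1$, so the lemma can be applied indefinitely. It produces indices $n_0<n_1<\cdots$ with gaps at most three.

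If infinitely many gaps exceed one, then $\gamma_{n_k}\to0$, because $|q|<1$ and the errors are summable. Otherwise, $(\gamma_{n_k})$ is a Cauchy sequence. In both cases it has a limit $\gamma$.

*Suppose that $\gamma=1$.* Then all large $n$ occur among the $n_k$. For these, $\tau_n\ne0$ and $|w_n|\le\rho_n^+\rho_n^-\le\Lambda$. Equation (2.6) gives $t_n/w_n=\gamma_n+O(|t_n|)\to1$, so the solution is quicksilver.

*Suppose that $\gamma\neq1$.* By (3.2), there is an $\varepsilon>0$ with $\rho_{n_k}^+\rho_{n_k}^-\ge\varepsilon$ for all large $k$. Lemma 3.3 then gives
$$
\rho_{n_{k+1}}^+\ge\varepsilon\Lambda^{-2/3}\rho_{n_k}^+.
$$
Hence $\log\rho^+_{n_k}\ge-Ck$ for $k\geq1$. Since $|\tau_{n_{k+1}}/\tau_{n_k}|=(\rho^+_{n_k})^{n_{k+1}-n_k}$, it follows that $\log|\tau_{n_k}|\ge-Cn_k^2$.

For large $n$, one of $n,n+1,n+2$ is among the $n_k$. In the first two cases, (3.1) is immediate. In the third, it follows from (2.3) and the inequality
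$$
|t_{n+2}|\,|\tau_{n+2}|^2\le(|\tau_{n+3}|+|\tau_{n+4}|)\max(|\tau_n|,|\tau_{n+1}|),
$$
which is a consequence of (2.1). This completes the proof of Theorem 3.1. ∎

**Remark 3.4.** Quicksilver solutions come in one-parameter families. Suppose that $|t_2|\le\frac14$ and $0<|w_1|\le2|t_1|$. With $w_n=t_ny_n$, equation (1.1) becomes $y_n=1+t_n^3y_{n-1}y_n^2y_{n+1}$. The right-hand side is a contraction of the ball $\sup_{n\ge2}|y_n-1|\le1$, and its fixed point satisfies $y_n\to1$. By Theorem 1.3, for complex solutions with rational $t$, $w_1$ and integer $1/q$, the resulting number $w_2$ is neither rational, quadratic nor cubic.

## 4. Heights and irrationality

### 4.1. Proof of Theorem 1.1

Let $S$ consist of the archimedean places and those at which one of $q,t,w_1,w_2$ is not a unit. For $v\notin S$, all $\tau_n$ are $v$-integral by Lemma 2.1. Applying Lemma 2.2 over the residue field, we find
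$$
\max(|\tau_n|_v^2,|\tau_{n+1}\tau_{n-1}|_v)=1.
$$
So only the finitely many places in $S$ contribute to the height of (2.4). Theorem 3.1, applied in each $K_v$, gives
$$
h(w_n)=2n^3\Bigl(\frac1{24}\sum_v\delta_v\log^+|q|_v+\frac16\sum_{v\in\mathcal Q}\delta_v\log|q|_v\Bigr)+O(n^2),
$$
which is (1.2). ∎

### 4.2. Proofs of Corollary 1.2 and Theorem 1.3

Heights are non-negative, so $c\ge0$. Since $\delta_v\ge1/[K:\mathbb Q]$, every $v\in\mathcal Q$ satisfies
$$
[K:\mathbb Q]\,h(q)\ge4\log|q|_v^{-1}.
$$
This proves Theorem 1.3, after shifting the index so that $k=1$. If $1/q\in\mathbb Z$, then $\log|q|_v^{-1}=h(q)$ at every place with $|q|_v<1$. Thus $\mathcal Q$ is empty when $[K:\mathbb Q]\le3$, which proves Corollary 1.2(2).

For Corollary 1.2(1), let $\ell$ run over the places of $\mathbb Q$ with $|q|_\ell<1$. Let $\epsilon_\ell$ be the sum of the $\delta_v$ over the places $v\in\mathcal Q$ above $\ell$. By the product formula,
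$$
c=\sum_\ell(1-4\epsilon_\ell)\log|q|_\ell^{-1}.
$$
Write $q=a/b$ in lowest terms. The logarithms in this sum are nonzero multiples of $\log\ell$ for the primes $\ell\mid a$, together with $\log|b/a|$ if $|q|<1$. They are linearly independent over $\mathbb Q$, and there is at least one of them. So $c=0$ forces $\epsilon_\ell=\frac14$ for each $\ell$. As $[K:\mathbb Q]\,\epsilon_\ell$ is an integer, this requires $4\mid[K:\mathbb Q]$. ∎

### 4.3. Proof of Theorem 1.4

We first reduce the statement about $\phi$ to the statement about $\psi$. Put
$$
B(z)=\mu^{-1}(A_2+qzA_1+q^2z^2A_0),\qquad\tilde z_k=1/(qz_k),\qquad\tilde\psi(z)=\frac{\phi(1/z)}{\prod_k(z/\tilde z_k;q)_\infty}.
$$
Then $\phi(1/z)=B(z)\phi(1/(qz))$. Hence $\tilde\psi(qz)=\tilde A(z)\tilde\psi(z)$, where $\tilde A=\operatorname{adj}B/\det B(0)$. This system satisfies the hypotheses of the theorem, and its determinant vanishes at the points $\tilde z_k$. Moreover, $\tilde\psi$ has a pole at $\tilde z_k$ if and only if $\phi(qz_k)\ne0$.

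It thus suffices to treat $\psi$ and $z_1$. After rescaling $z$ and $A$, we may assume that $z_1=1$ and $\lambda=1$. Let $\beta\notin q^{\mathbb Z}$ be the other eigenvalue of $A_0$, and write $\psi=\sum_j\psi_jz^j$ with $\psi_0\in\mathbb Q^2$. Suppose, for a contradiction, that $\psi$ is holomorphic at $z=1$.

**Step 1. Consequences of the assumption.** The matrix $A(1)$ has rank one. Let $y\in\mathbb Q^2$ span its image. Then $\psi(q)=A(1)\psi(1)=\xi y$ for some $\xi\in\mathbb C$, and
$$
\psi(q^k)=\xi y_k,\qquad y_k=A(q^{k-1})\cdots A(q)\,y\qquad(k\ge1).
$$
As $\psi(q^k)\to\psi_0\neq0$, neither $\xi$ nor any $y_k$ vanishes.

Put $g(z)=\prod_{k=2}^4(z/z_k;q)_\infty$ and $G=g\psi=\sum_jG_jz^j$. Then
$$
\beta(1-z)G(z)=\operatorname{adj}A(z)\,G(qz).
$$
Since $G$ is holomorphic at $0$ and at $1$, it is entire. Its maximum modulus satisfies $M(r)\le CrM(|q|r)$ for $r\ge2$. Cauchy's estimate on the circle $|z|=|q|^{-j}$ therefore gives
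$$
\|G_j\|\le C^{j+1}|q|^{j^2/2}.\tag{4.1}
$$

**Step 2. A nonzero determinant.** We form a matrix with $2n$ columns, indexed by the functions $z^i\psi^{(s)}$, where $0\le i<n$ and $s\in\{1,2\}$ labels the components of $\psi$. It has two kinds of rows:

- *Taylor rows*, with entries $\psi^{(s)}_{j-i}$ for $0\le j<n$, where $\psi_j=0$ for $j<0$;
- *value rows*, with entries $q^{ki}y_k^{(s)}$ for $1\le k\le n+2$.

We claim that this matrix has rank $2n$, by a zero estimate of Shidlovskii type. A nonzero element of its kernel is a polynomial row vector $r(z)$ of degree less than $n$ such that $R=r\psi$ vanishes to order at least $n$ at $0$, and vanishes at $q,\dots,q^{n+2}$.

Let $W$ be the determinant of the matrix with rows $r(z)$ and $r(qz)A(z)$. It has degree at most $2n$. This matrix sends $\psi(z)$ to $(R(z),R(qz))^T$, and $\psi$ is nonzero at $0$ and at each $q^k$ with $k\ge1$. So $W$ vanishes to order at least $n$ at $0$, and vanishes at $q,\dots,q^{n+1}$. Hence $W=0$. But then $u=(r^{(2)},-r^{(1)})^T$ contradicts irreducibility, and the claim follows.

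The Taylor rows are independent because $\psi_0\ne0$. So there is a nonzero minor $\Delta_n$, formed from all the Taylor rows and the value rows $k_1<\dots<k_n\le n+2$.

**Step 3. Upper bound.** Replacing $\psi$ by $G$ changes the Taylor rows by a unitriangular matrix and multiplies the $k$-th value row by $\xi g(q^k)$. These factors are nonzero and tend to $\xi$. Hence $|\Delta_n|\le C^n|\Delta_n'|$, where the Cauchy–Binet formula gives
$$
\Delta_n'=\sum_{n\le j_1<\dots<j_n}\det\bigl(q^{k_aj_b}\bigr)_{a,b}\;\det\bigl(G^{(s)}_{j-i}\bigr)_{j\in J,\,(i,s)},\qquad J=\{0,\dots,n-1,j_1,\dots,j_n\}.
$$
Since $k_a\ge a$ and $j_b\ge n+b-1$, the rearrangement inequality bounds the first determinant by
$$
n!\,|q|^{\sum_b(n+1-b)(n+b-1)}=|q|^{\frac23n^3+O(n^2)}.
$$
Write the elements of $J$ in increasing order as $l+e_l$, with $0\le l<2n$ and $e_l\ge0$. By (4.1) and the rearrangement inequality, each term of the second determinant is at most
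$$
\prod_lC^{l+e_l+1}|q|^{\frac12(l+e_l-\lfloor l/2\rfloor)^2}\le\prod_lC^{l+1}|q|^{l^2/8}\cdot\prod_lC^{e_l}|q|^{e_l^2/2}.
$$
The first product on the right is $|q|^{n^3/3+O(n^2)}$. The sum of the second over all $J$ is $e^{O(n)}$. Therefore
$$
|\Delta_n|\le|q|^{\,n^3+O(n^2)}.\tag{4.2}
$$

**Step 4. Arithmetic.** Keep $A,\psi_0,y$ and $k_1,\dots,k_n$ fixed, and replace $q$ by an indeterminate $X$. The coefficients $\psi_j(X)$ are then defined by
$$
(X^j-A_0)\psi_j=A_1\psi_{j-1}+A_2\psi_{j-2}.
$$
By induction, $\psi_j(X)$ is bounded as $X\to\infty$, and its denominator divides
$$
D_j(X)=\prod_{l=1}^j(X^l-1)(X^l-\beta).
$$
After multiplication by $D_j$, the $j$-th Taylor row thus consists of polynomials of degree at most $j(j+1)$. Also, $\deg y_k(X)\le k(k-1)$.

Each value of $i$ labels two columns. So, in any term of the determinant, the factors $X^{ki}$ have total degree at most $\sum_{a=1}^n(a+2)(n+a)/2=\frac5{12}n^3+O(n^2)$. Consequently, $P_n=\Delta_n(X)\prod_{j<n}D_j(X)$ is a polynomial with
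$$
\deg P_n\le\bigl(\tfrac13+\tfrac13+\tfrac5{12}\bigr)n^3+O(n^2)=\tfrac{13}{12}n^3+O(n^2).
$$
Its coefficients are integer polynomials of degree $O(n^2)$ in the fixed rational data. Hence $N^{n^2}P_n\in\mathbb Z[X]$ for some positive integer $N$ independent of $n$.

Let $\zeta$ be a primitive $d$-th root of unity with $d<n$. For $l\geq1$, we have $y_{ld+1}(\zeta)=A(1)y_{ld}(\zeta)\in\mathbb Cy$. So $y_k(\zeta)$ is a multiple of $y_{k'}(\zeta)$, where $k'\equiv k\pmod d$ and $1\le k'\le d$. At $X=\zeta$, the $n$ value rows therefore span a space of dimension at most $d$, and $P_n$ vanishes there to order at least $n-d$.

Let $\Phi_d$ denote the cyclotomic polynomials, and put $Q_n=P_n/\prod_{d<n}\Phi_d^{\,n-d}$. Then $N^{n^2}Q_n\in\mathbb Z[X]$. Since $\sum_{d\le x}\varphi(d)\sim3x^2/\pi^2$, we obtain
$$
\deg Q_n\le\Bigl(\frac{13}{12}-\frac1{\pi^2}\Bigr)n^3+o(n^3).\tag{4.3}
$$

**Step 5. The contradiction.** We have $0<|D_j(q)|\le C^j$. The identity $\Phi_d(q)=\pm\prod_{e\mid d}(1-q^e)^{\mu(d/e)}$, with $\mu$ the Möbius function, gives $|\Phi_d(q)|\ge\prod_{e\ge1}(1-|q|^e)>0$. By (4.2), it follows that
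$$
0<|Q_n(q)|\le|q|^{n^3+O(n^2)}.
$$
As $1/q\in\mathbb Z$, the number $N^{n^2}q^{-\deg Q_n}Q_n(q)$ is a nonzero integer. By (4.3), its absolute value is at most
$$
|q|^{\left(\frac1{\pi^2}-\frac1{12}\right)n^3+o(n^3)}.
$$
Since $\pi^2<12$, this tends to zero, which is the required contradiction. ∎

## 5. Conclusion

We have obtained an asymptotic formula for the height along every algebraic orbit of $q\mathrm{P_I}$, as well as irrationality theorems for special solutions of $q\mathrm{P_I}$ and $q\mathrm{P_{VI}}$. The following questions are not settled by our arguments.

- Can an algebraic orbit be quicksilver at any place at all? Theorem 1.3 rules this out only when the degree is small. A negative answer would be a transcendence theorem, and would give $c=h(q)$ in Theorem 1.1 for all orbits.
- Is the error term in (1.2) asymptotic to a multiple of $n^2$? Its coefficient would be a natural non-autonomous analogue of the Néron–Tate height.
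- We have not determined the height growth for $q\mathrm{P_{VI}}$. There, the tau functions may acquire common factors at primes modulo which two zeros of $\det A$ collide, so that Lemma 2.2 has no direct analogue.
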